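\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\gArf}{\widehat{\operatorname{Arf}}}

\title{The mapping class group orbits of framings\\ via a single Dehn twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kawazumi's classification of the framings of a compact oriented surface with boundary up to the mapping class group action. For genus $g\geq2$ we show directly that two framings with the same invariants differ by a power of a single Dehn twist. For $g=1$ we twist along a curve of least positive rotation number. The relative classification, due to Randal-Williams for $g\geq 2$ and to Kawazumi for $g=1$, then follows by one argument for all $g\geq1$.
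\end{abstract}

\begin{center}
Introduction
\end{center}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with boundary circles $\partial_0\Sigma,\dots,\partial_n\Sigma$, $n\geq0$, each oriented so that $\Sigma$ lies on its left. A \emph{framing} is an oriented trivialization of $T\Sigma$. We write $F(\Sigma)$ for the set of framings up to homotopy, and $\M(\Sigma)$ for the group of mapping classes fixing $\partial\Sigma$ pointwise. The \emph{rotation number} $\rot_f(\ell)\in\Z$ of an immersed loop $\ell$ counts the turns of its velocity vector in the framing $f$. The group $\M(\Sigma)$ acts on $F(\Sigma)$ by pull-back, so that $\rot_{f\circ\varphi}(\ell)=\rot_f(\varphi\circ\ell)$.

Kawazumi \cite{Ka} described the orbits by three invariants. The first is
$$
\nu(f)=(\nu_0,\dots,\nu_n),\qquad \nu_j:=\rot_f(\partial_j\Sigma)+1.
$$
For the second, fix simple closed curves $\{\alpha_i,\beta_i\}_{i=1}^g$ which are disjoint except that $\alpha_i$ crosses $\beta_i$ once. When all the $\nu_j$ are even, put
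$$
\Arf(f):=\sum_{i=1}^g(\rot_f(\alpha_i)+1)(\rot_f(\beta_i)+1)\in\Z/2.
$$
The third, $\tilde A(f)\geq0$, is the greatest common divisor of the rotation numbers of all non-separating simple closed curves. The invariance of $\nu$ and $\tilde A$ is evident.

If $g=0$, the boundary classes generate $H_1(\Sigma)$, so $\nu(f)$ determines $f$ itself, by (F1) below. In positive genus we prove the following.

\begin{thm}[Theorem \ref{thm:two}]
Let $g\geq2$. For $f_1,f_2\in F(\Sigma)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $f_1$ and $f_2$ lie in one $\M(\Sigma)$-orbit.
\item[(b)] $\nu(f_1)=\nu(f_2)$ and, if all the $\nu_j$ are even, $\Arf(f_1)=\Arf(f_2)$.
\item[(c)] A power of a single Dehn twist carries $f_1$ to $f_2$.
\end{enumerate}
\end{thm}

\begin{thm}[Theorem \ref{thm:one}]
For $g=1$, the pair $(\nu,\tilde A)$ is a complete invariant of the $\M(\Sigma)$-orbits in $F(\Sigma)$.
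\end{thm}

These are Theorems 2.5 and 2.8 of \cite{Ka}, with the addition of (c), which appears to be new. Aiming at (c) is what shortens the proof. The difference $f_2-f_1$ is dual to $k[\gamma]$ for one simple closed curve $\gamma$, and each twist along $\gamma$ adds $\rot_{f_1}(\gamma)[\gamma]$. So we only need $\rot_{f_1}(\gamma)$ to divide $k$. Sliding $\gamma$ over handles makes this number $1$ or $2$, and the one remaining question of parity is answered by (b).

Earlier proofs take one of two routes. For $g\geq2$, Kawazumi first classifies the reductions modulo $2$, and then removes the even part of $f_2-f_1$ by means of $2g$ bounding pair maps, following Johnson \cite{J80b}. Lekili and Polishchuk \cite{LP} extend this to line fields. Randal-Williams \cite{RW} and Geiges and Gonzalo \cite{GG}, who treat $r$-spin structures, reduce the vector of rotation numbers to a normal form. They run the Euclidean algorithm in each handle, collect the results in the last handle, and reduce the last entry modulo $2$ by a further sequence of twists. They check the invariance of $\Arf$ on generators of the mapping class group. Runkel and Szegedy \cite{RS} extend this method to the remaining cases of low genus; see also \cite[\S4]{Sa}. The proof below needs no normal form, no classification of quadratic forms, and no generating set for $\M(\Sigma)$ or $SL_2(\Z)$.

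The closest precedent for (c) is the proof of \cite[Theorem 1.2]{Ka}, where equivalent quadratic forms over $\Z/2$ turn out to differ by one transvection. A similar step modulo $4$ occurs in \cite{LP}. Our point is that this can be done over $\Z$, for the framings themselves. The lemmas in \S1 and \S2.1 are known, and we include their proofs and sources. The two theorems are proved in \S2.2 and \S2.3. In \S2.4 we deduce the classification of framings fixed along the boundary.

Besides Poincar\'e duality and the classification of surfaces, we assume two textbook facts.
\begin{enumerate}
\item[(F1)] The group $H^1(\Sigma)=[\Sigma,S^1]$ acts simply transitively on $F(\Sigma)$, with $\rot_{f+u}(\ell)=\rot_f(\ell)+u[\ell]$.
\item[(F2)] (Poincar\'e--Hopf) The rotation numbers of the oriented boundary circles of a compact framed surface $S$ add up to $\chi(S)$.
\end{enumerate}
Thus the rotation numbers of $\alpha_i$, $\beta_i$ and $\partial_1\Sigma,\dots,\partial_n\Sigma$ can be prescribed freely, and the only constraint on $\nu$ is $\sum_{j=0}^n\nu_j=2-2g$.

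Coefficients are in $\Z$ unless indicated. A \emph{curve} is an oriented smooth simple closed curve, and $t_\gamma$ is the right-handed Dehn twist along $\gamma$. We write $\overline\Sigma$ for $\Sigma$ with its boundary capped by disks. A curve in $\Sigma$ is non-separating exactly when its class in $H_1(\overline\Sigma)$ is non-zero. For $x\in H_1(\Sigma)$ we define the framing $f+x$ through the intersection form:
\begin{equation}\label{eq:add}
\rot_{f+x}(\ell)=\rot_f(\ell)+x\cdot[\ell].
\end{equation}
As an element of $F(\Sigma)$ it depends only on $f$ and the image of $x$ in $H_1(\overline\Sigma)$.

\tableofcontents

\section{Spin structures}

From the theory of spin structures we need only Johnson's quadratic form \cite{J80a}, and the classical description of its Arf invariant as the sign of a Gauss sum.

\begin{lem}\label{lem:form}
For $f\in F(\Sigma)$ there is a unique function $\omega_f: H_1(\Sigma;\Z/2)\to\Z/2$ such that $\omega_f(x+y)=\omega_f(x)+\omega_f(y)+x\cdot y$, and $\omega_f[\gamma]=\rot_f(\gamma)+1$ for every curve $\gamma$.
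\end{lem}

\begin{proof}
Uniqueness holds because curves generate the homology. For a finite collection $c$ of immersed loops in general position, put
$$
w(c):=\rot_f(c)+\sharp\{\text{loops}\}+\sharp\{\text{double points}\}\in\Z/2,
$$
where $\rot_f(c)$ is the sum over the loops. This does not depend on orientations, and $w(c\cup c')=w(c)+w(c')+[c]\cdot[c']$.

The oriented smoothing of a double point preserves $[c]$ and $\rot_f(c)$, and changes each of the other two terms by one. So it preserves $w$. If $[c]=0$ modulo $2$, smoothing all double points yields the boundary of a compact subsurface $S$, and (F2) gives $w(c)=\chi(S)+\sharp\pi_0(\partial S)=0\in\Z/2$. Hence $[c]=[c']$ implies $w(c)+w(c')=w(c\cup c')=0$, and we may set $\omega_f[c]:=w(c)$.
\end{proof}

\begin{lem}\label{lem:arf}
Suppose all the $\nu_j$ are even. For $\varphi\in\M(\Sigma)$ and $x\in H_1(\Sigma)$ we have
$$
\Arf(f\circ\varphi)=\Arf(f),\qquad \Arf(f+x)=\Arf(f)+\omega_f(x).
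$$
\end{lem}

\begin{proof}
The space $H_1(\Sigma;\Z/2)$ is the orthogonal sum of the planes $\langle[\alpha_i],[\beta_i]\rangle$ and the span of the boundary classes. On the latter $\omega_f$ vanishes, since $\omega_f[\partial_j\Sigma]=\nu_j$. The sum of $(-1)^{\omega_f}$ over the $i$-th plane is $2(-1)^{\omega_f[\alpha_i]\omega_f[\beta_i]}$. Therefore
$$
\sum_{y\in H_1(\Sigma;\Z/2)}(-1)^{\omega_f(y)}=2^{g+n}(-1)^{\Arf(f)}.
$$
By uniqueness, $\omega_{f\circ\varphi}(y)=\omega_f(\varphi_*y)$ and $\omega_{f+x}(y)=\omega_f(y)+x\cdot y=\omega_f(x+y)+\omega_f(x)$. Both claims follow by reindexing the sum.
\end{proof}

\section{Framings}

\subsection{Generalities}

We begin with the twist-linearity of Humphries and Johnson \cite{HJ}.

\begin{lem}\label{lem:twist}
For any curve $\gamma$ and $m\in\Z$ we have $f\circ t_\gamma^m=f+m\,\rot_f(\gamma)[\gamma]$.
\end{lem}

\begin{proof}
Let $\ell$ be transverse to $\gamma$. At each crossing, $t_\gamma\circ\ell$ turns onto $\gamma$, runs once around it in the direction given by the sign of the crossing, and turns back. The two turns cancel, so $\rot_f(t_\gamma\circ\ell)=\rot_f(\ell)+([\gamma]\cdot[\ell])\,\rot_f(\gamma)$. This is the case $m=1$. The other cases follow because $t_\gamma$ preserves $\gamma$.
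\end{proof}

Let $\gamma$ and $\varepsilon$ be disjoint curves whose left sides are joined by a simple arc in their complement. Their \emph{band sum} $\gamma\#\varepsilon$ along the arc is a curve of class $[\gamma]+[\varepsilon]$. The curves $\gamma$, $\varepsilon$ and the reverse of $\gamma\#\varepsilon$ form the oriented boundary of a pair of pants. So (F2) gives the familiar formula (see \cite[\S2]{RW})
\begin{equation}\label{eq:band}
\rot_f(\gamma\#\varepsilon)=\rot_f(\gamma)+\rot_f(\varepsilon)+1.
\end{equation}
We name two special cases. Neither changes the class of $\gamma$ in $H_1(\overline\Sigma)$.
\begin{itemize}
\item \emph{Sliding over $\partial_j\Sigma$.} Take $\varepsilon$ parallel to $\partial_j\Sigma$. This adds $\nu_j$ to $\rot_f(\gamma)$.
\item \emph{Sliding over a handle.} Let $\varepsilon$ bound, on its right, a one-holed torus disjoint from $\gamma$. Then $\rot_f(\varepsilon)=1$ by (F2), so this adds $2$ to $\rot_f(\gamma)$.
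\end{itemize}
The same change by $2$ underlies the bounding pair computations in \cite{J80b} and \cite{Ka}, and it is used in \cite[\S5]{CS}.

The next lemma amounts to the theorem of Meyerson \cite{Me} and Schafer \cite{Sc} that primitive classes are represented by curves. The surgery proof goes back to Meeks and Patrusky \cite{MP}; see also \cite{Pu}.

\begin{lem}\label{lem:diff}
If $g\geq1$ and $\nu(f_1)=\nu(f_2)$, then $f_2=f_1+k[\gamma]$ for some integer $k$ and some non-separating curve $\gamma$.
\end{lem}

\begin{proof}
The class $f_2-f_1\in H^1(\Sigma)$ vanishes on the boundary, so it is given by intersection with some $x\in H_1(\overline\Sigma)$. If $x=0$, take $k=0$. Otherwise represent $x$ by disjoint curves in $\overline\Sigma$, which is possible by smoothing crossings, and use as few curves as possible. Cut $\overline\Sigma$ along them.

No piece lies on the left of two curves, or on the right of two, since a band in that piece would merge them. No piece has just one boundary circle, since that curve could be discarded. So each piece lies on the left of exactly one curve and on the right of exactly one, and these are homologous. As $\overline\Sigma$ is connected, all the curves are homologous. Hence $x=k[\gamma]$ for any one of them, which we move off the capping disks.
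\end{proof}

\subsection{The case $g\geq2$}

Lemma \ref{lem:arf} gives (a)$\Rightarrow$(b), and (c)$\Rightarrow$(a) is trivial. It remains to prove (b)$\Rightarrow$(c).

\begin{thm}\label{thm:two}
Let $g\geq2$. Suppose that $\nu(f_1)=\nu(f_2)$, and that $\Arf(f_1)=\Arf(f_2)$ if all the $\nu_j$ are even. Then $f_2=f_1\circ t_\gamma^m$ for some non-separating curve $\gamma$ and some $m\in\Z$.
\end{thm}

\begin{proof}
Write $f_2=f_1+k[\gamma]$ as in Lemma \ref{lem:diff}, and let $r=\rot_{f_1}(\gamma)$. Sliding $\gamma$ preserves this equation and keeps $\gamma$ non-separating.

We may assume that \emph{$r$ is odd or $k$ is even}. Indeed, if some $\nu_j$ is odd, a slide over $\partial_j\Sigma$ changes the parity of $r$. If all the $\nu_j$ are even, Lemma \ref{lem:arf} gives
$$
0=\Arf(f_2)-\Arf(f_1)=\omega_{f_1}(k[\gamma])=k(r+1)\in\Z/2.
$$

The complement of a non-separating curve is connected and has genus $g-1\geq1$, so we can always slide $\gamma$ over a handle. This raises $r$ by $2$. Reversing $\gamma$ before and after the slide lowers $r$ by $2$ instead. Hence we can make $r$ equal to $1$ or $2$ without changing its parity. Then $r$ divides $k$, and $f_1\circ t_\gamma^{k/r}=f_1+k[\gamma]=f_2$ by Lemma \ref{lem:twist}.
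\end{proof}

By (F1), both values of $\Arf$ occur. So a vector $\nu$ with sum $2-2g$ corresponds to exactly two orbits if all its entries are even, and to exactly one otherwise.

\subsection{The genus $1$ case}

Now there is no handle to slide over, and we choose $\gamma$ by minimality instead. We first make the standard comparison with the constant framing $f_0$ of the torus $\overline\Sigma=\R^2/\Z^2$. A non-separating curve $\gamma$, of class $v\in\Z^2\setminus\{0\}$, lifts to the cylinder $\R^2/\Z v$. There it cobounds an annulus with a distant straight circle, so $\rot_{f_0}(\gamma)=0$ by (F2). Writing $f=f_0+u$ with $u\in H^1(\Sigma)$, we obtain
\begin{equation}\label{eq:linear}
\rot_f(\gamma)=u[\gamma]\quad\text{for every non-separating curve $\gamma$.}
\end{equation}
We also note that any two curves crossing exactly once, together with the boundary circles, generate $H_1(\Sigma)$.

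\begin{lem}\label{lem:min}
If $g=1$, there is a non-separating curve $\gamma$ with $\rot_f(\gamma)=\tilde A(f)$.
\end{lem}

\begin{proof}
If $\tilde A(f)=0$, any one will do. Otherwise let $\gamma$ have the least positive rotation number $r$ among non-separating curves. Let $\lambda$ be any curve crossing $\gamma$ exactly once. The non-separating curves $t_\gamma^m(\lambda)$ realize every number in $\rot_f(\lambda)+r\Z$, so minimality forces $r$ to divide $\rot_f(\lambda)=u[\lambda]$.

Such curves generate $H_1(\Sigma)$: along with $\lambda$ they include $t_\gamma(\lambda)$ and the slides of $\lambda$ over each $\partial_j\Sigma$ along an arc missing $\gamma$. Hence $r$ divides all values of $u$, and $r=\tilde A(f)$ by \eqref{eq:linear}.
\end{proof}

\begin{thm}\label{thm:one}
Let $g=1$. If $\nu(f_1)=\nu(f_2)$ and $\tilde A(f_1)=\tilde A(f_2)=A$, then $f_1$ and $f_2$ lie in one $\M(\Sigma)$-orbit.
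\end{thm}

\begin{proof}
Apply Lemma \ref{lem:min} to both framings. By the classification of surfaces, $\M(\Sigma)$ is transitive on oriented non-separating curves \cite[\S1.3]{FM}. So, after moving $f_1$ in its orbit, there is one such curve $\gamma$ with $\rot_{f_1}(\gamma)=\rot_{f_2}(\gamma)=A$.

Take a curve $\lambda$ crossing $\gamma$ once, with $[\gamma]\cdot[\lambda]=1$. It is non-separating, so $\rot_{f_2}(\lambda)-\rot_{f_1}(\lambda)=mA$ for some $m\in\Z$. By Lemma \ref{lem:twist}, the framings $f_1\circ t_\gamma^m$ and $f_2$ have the same rotation numbers on $\gamma$, on $\lambda$ and on the boundary. By (F1) they are equal.
\end{proof}

The orbits are now easy to list. Non-separating curves generate $H_1(\Sigma)$, so by \eqref{eq:linear} the number $\tilde A(f)$ generates the image of $u$. Since $\rot_{f_0}(\partial_j\Sigma)=-1$, we have $u[\partial_j\Sigma]=\nu_j$, and
\begin{equation}\label{eq:gcd}
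\tilde A(f)=\gcd(\rot_f(\alpha_1),\rot_f(\beta_1),\nu_0,\dots,\nu_n).
\end{equation}
Thus the orbits with a given $\nu$ correspond to the non-negative divisors of $\gcd(\nu_0,\dots,\nu_n)$, every integer being a divisor of $0$.

\subsection{The relative case}

Fix a framing $\delta$ of $T\Sigma|_{\partial\Sigma}$ which extends over $\Sigma$, and let $F(\Sigma,\delta)$ be the set of its extensions up to homotopy relative to the boundary. The vector $\nu$ is now determined by $\delta$. The group $H_1(\Sigma)\cong H^1(\Sigma,\partial\Sigma)$ acts simply transitively on $F(\Sigma,\delta)$ by \eqref{eq:add}, where $\ell$ may also be an immersed arc with ends on the boundary, whose rotation number is real. Lemma \ref{lem:twist} holds here with the same proof.

For $1\leq j\leq n$, choose disjoint simple arcs $\eta_j$ from $\partial_0\Sigma$ to $\partial_j\Sigma$ missing all the $\alpha_i$ and $\beta_i$. The generalized Arf invariant of \cite{RW}, in the normalization of \cite{Ka}, is
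$$
\gArf(f):=\sum_{i=1}^g\omega_f[\alpha_i]\,\omega_f[\beta_i]+\sum_{j=1}^n\nu_j\lceil\rot_f(\eta_j)\rceil\in\Z/2.
$$
Put $d_j:=[\partial_j\Sigma]$. For $x=\sum_i(p_i[\alpha_i]+q_i[\beta_i])+\sum_{j=1}^n s_jd_j$, formula \eqref{eq:add} gives
\begin{equation}\label{eq:garf}
\gArf(f+x)-\gArf(f)=\sum_{i=1}^g\bigl(p_i\,\omega_f[\alpha_i]+q_i\,\omega_f[\beta_i]+p_iq_i\bigr)+\sum_{j=1}^n\nu_js_j=\omega_f(x).
\end{equation}

The following is \cite[Theorem 2.11]{Ka} for $g=1$, and the framed case of \cite[Theorem 2.9]{RW} for $g\geq2$. Of the three kinds of twist in the proof, the first and third appear in \cite{Ka}. The second replaces the composite mapping classes constructed there.

\begin{thm}\label{thm:rel}
A complete invariant of the $\M(\Sigma)$-orbits in $F(\Sigma,\delta)$ is given by $\gArf$ if $g\geq2$, and by $(\tilde A,\gArf)$ if $g=1$.
\end{thm}

\begin{proof}
To see that $\gArf$ is invariant, glue a sphere with $n+2$ holes to $\Sigma$ along all of $\partial\Sigma$. One boundary circle remains free, so $\delta$ extends over the new piece, and we fix an extension. The enlarged surface has connected boundary, so its single $\nu_0$ is even and Lemma \ref{lem:arf} applies to it. Extending $\varphi\in\M(\Sigma)$ by the identity, we find that $f\circ\varphi=f+x$ forces $\omega_f(x)=0$. Now use \eqref{eq:garf}.

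Conversely, let $f_1$ and $f_2$ have the same invariants. Note that $\gArf=\Arf$ when all the $\nu_j$ are even. By Theorem \ref{thm:two} or \ref{thm:one} we may therefore assume that $f_1$ and $f_2$ agree in $F(\Sigma)$. Then $f_2=f_1+x$ with $x=\sum_{j=1}^ns_jd_j$, and $\sum_j\nu_js_j$ is even by \eqref{eq:garf}.

A separating curve $\varepsilon$ has the same rotation number for all $f\in F(\Sigma,\delta)$, so $t_\varepsilon$ acts on this set as the translation by $\rot_f(\varepsilon)[\varepsilon]$. Take for $\varepsilon$ a parallel copy of $\partial_j\Sigma$, its slide over a handle, and its slide over $\partial_i\Sigma$ for $i\neq j$. We obtain the translations by
$$
(\nu_j-1)d_j,\qquad(\nu_j+1)d_j,\qquad(\nu_i+\nu_j-1)(d_i+d_j).
$$
The group they generate contains every $2d_j$. Hence it contains $d_j$ when $\nu_j$ is even, and $d_i+d_j$ when $\nu_i$ and $\nu_j$ are odd. So it contains $x$.
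\end{proof}

For $g=1$ this also gives the representatives listed in \cite[\S2.4]{Ka}. Let $A\geq0$ divide all the $\nu_j$. The framing with $(\rot_f(\alpha_1),\rot_f(\beta_1))=(A,0)$ and all $\lceil\rot_f(\eta_j)\rceil=0$ has $\tilde A=A$ and $\gArf\equiv A+1$. If all the $\nu_j$ are even, \eqref{eq:gcd} allows no other value of $\gArf$. Otherwise some $\nu_j$ with $j\geq1$ is odd, and raising $\lceil\rot_f(\eta_j)\rceil$ to $1$ gives the other value.

\begin{thebibliography}{99}

\bibitem{CS} A.~Calderon and N.~Salter, Relative homological representations of framed mapping class groups, arXiv:2002.02471.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GG} H.~Geiges and J.~Gonzalo P\'erez, Generalised spin structures on 2-dimensional orbifolds, Osaka J. Math. \textbf{49} (2012), 449--470.

\bibitem{HJ} S.~Humphries and D.~Johnson, A generalization of winding number functions on surfaces, Proc. London Math. Soc. (3) \textbf{58} (1989), 366--386.

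\bibitem{J80a} D.~Johnson, Spin structures and quadratic forms on surfaces, J. London Math. Soc. (2) \textbf{22} (1980), 365--373.

\bibitem{J80b} D.~Johnson, An abelian quotient of the mapping class group $\mathcal{I}_g$, Math. Ann. \textbf{249} (1980), 225--242.

\bibitem{Ka} N.~Kawazumi, The mapping class group orbits in the framings of compact surfaces, arXiv:1703.02258.

\bibitem{LP} Y.~Lekili and A.~Polishchuk, Derived equivalences of gentle algebras via Fukaya categories, arXiv:1801.06370.

\bibitem{MP} W.~H.~Meeks, III and J.~Patrusky, Representing codimension-one homology classes by embedded submanifolds, Pacific J. Math. \textbf{68} (1977), 175--176.

\bibitem{Me} M.~D.~Meyerson, Representing homology classes of closed orientable surfaces, Proc. Amer. Math. Soc. \textbf{61} (1976), 181--182.

\bibitem{Pu} A.~Putman, Realizing homology classes by simple closed curves, informal note, University of Notre Dame.

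\bibitem{RW} O.~Randal-Williams, Homology of the moduli spaces and mapping class groups of framed, $r$-Spin and Pin surfaces, J. Topol. \textbf{7} (2014), 155--186.

\bibitem{RS} I.~Runkel and L.~Szegedy, Topological field theory on $r$-spin surfaces and the Arf invariant, arXiv:1802.09978.

\bibitem{Sa} N.~Salter, Monodromy and vanishing cycles in toric surfaces, arXiv:1710.08042.

\bibitem{Sc} J.~A.~Schafer, Representing homology classes on surfaces, Canad. Math. Bull. \textbf{19} (1976), 373--374.

\end{thebibliography}

\end{document}
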